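\documentclass[twocolumn,pre,amsmath,amssymb]{revtex4-1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ov}{\mathcal{I}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Angular law of tunneling between nanorods and its effect on the conductivity of dispersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunneling conductance between two rods of diameter $D$ and length $L$ is currently modeled as growing like $1/\sin^2\gamma$ when the angle $\gamma$ between their axes decreases, up to a factor $L^2/(2\pi D\xi)$ for parallel rods, where $\xi$ is the tunneling decay length. This law was obtained at lowest order for identical, coherent wires with one subband. Allowing for any number of subbands and any relaxation rate, we derive the exact lowest-order conductance of two long rods, together with an error bound that is uniform in $\gamma$. The earlier angular law is recovered in a singular limit. We prove that, to all orders in tunneling and for every nonzero relaxation rate, the conductance is of order $1/\sin\gamma$ for long skew rods and of order $L$ for parallel ones. Two bounds that do not involve the relaxation rate exclude quadratic growth of the mean conductance in clean rods as well. For thick rods the $1/\sin\gamma$ law becomes exact, and the enhancement for parallel rods is $L/\sqrt{\pi D\xi}$. Within effective medium theory, tunneling anisotropy then raises the conductivity of isotropic dispersions by a factor between $2/\sqrt{e}$ and $4/\pi$ at all concentrations, and its effect on attractive rods is linear in $L$.
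\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Insulating polymers become conducting when a small amount of metallic nanowires or carbon nanofibers is dispersed in them. Charge moves between the fillers by tunneling, and the large excluded volume of a slender rod keeps the tunneling gaps short even at low loadings \cite{Balberg,Ambrosetti}. Such composites are usually described as resistor networks, whose basic input is the conductance $g$ between two rods.

Most studies take $g=g_0e^{-2\delta/\xi}$, where $\delta$ is the gap between the surfaces. Nigro and Grimaldi \cite{NG} pointed out that $g$ must also depend on the angle $\gamma$ between the axes. For two cylindrical quantum wells of diameter $D$ that overlap over a length $L_o\le L$, they proposed
\begin{equation}
\label{ng}
g\approx g_0\frac{L_o^2\,e^{-2\delta/\xi}}{2\pi D\xi+L_o^2\sin^2\gamma}.
\end{equation}
In the effective medium approximation (EMA), this law enhances the conductivity by about $4/e$ for isotropic rods, by more for aligned rods, and by up to $L^2/(2\pi D\xi)$ for rods with short-range attraction. Equation \eqref{ng} has since been adopted in critical path calculations \cite{CG} and in simulations of the isotropic-nematic transition \cite{Atash}.

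The derivation of Eq.~\eqref{ng} assumes identical rods with one occupied subband, coherent motion along the whole junction, and weak coupling. It also drops the axial phase of the wave functions and interpolates between two limits. Work on parallel wires and on nanotubes shows that such assumptions matter. Momentum mismatch and disorder change the tunneling rate \cite{Boese,Tunney,Maarouf}, and perturbation theory fails in long coherent junctions \cite{Boese,Kulka}. One may therefore ask what the angular law is when the assumptions are removed.

In this paper we answer this question for wells of any cross section, depth and relaxation rate. We obtain an exact lowest-order formula for long rods at all angles, Eq.~\eqref{exact}, and bounds valid to all orders, Eqs.~\eqref{two}--\eqref{sum1}. They show that the asymptotic powers of $1/\sin\gamma$ and of $L_o$ are one rather than two, and that Eq.~\eqref{ng} describes a resonance between clean, matched wires. For thick rods we find the conductance explicitly to all orders, Eq.~\eqref{thick}. We then bound the conductivity of an arbitrary arrangement of rods and recalculate the effects of alignment and attraction.

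Several of our tools come from the theory of fluctuating electromagnetic fields. The upper bound in Eq.~\eqref{two} is the scalar form of a bound on radiative heat transfer by Miller, Johnson and Rodriguez \cite{Miller}, and operator representations like Eq.~\eqref{TX} are used in that field \cite{Molesky}. Frequency-integrated transfer has been bounded by an integral over a separating surface in Ref.~\cite{Shim}, in the same spirit as Eq.~\eqref{sum1}. The coupling between the multipoles of inclined cylinders is known from the Casimir problem \cite{Emig}. Finally, Eq.~\eqref{thick} has the form that Derjaguin's proximity rule \cite{Derjaguin} would suggest. Here it is derived from the Schr\"odinger equation.

\section{Tunneling conductance}
\label{sec:general}

We set $\hbar^2/2m_e=1$. Two particles occupy regions $\Omega_1$ and $\Omega_2$, separated by an empty slab of width $\delta>0$. Particle $j$ is a well of depth $U_j>0$, and the Fermi level lies $\kappa^2=1/\xi^2$ below the top of the barrier. A resistor network presupposes that electrons equilibrate within each particle. We describe this by a relaxation rate $2\eta/\hbar>0$, that is, by complex depths $V_j=U_j+i\eta$. Let $V(\mathbf r)$ equal $V_j$ in $\Omega_j$ and zero elsewhere, and let $G=(-\nabla^2+\kappa^2-V)^{-1}$. The zero-temperature conductance is $g=(2e^2/h)T$, where \cite{Caroli,Datta}
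\begin{equation}
\label{T}
T=4\eta^2\int_{\Omega_1}\!d\mathbf r\int_{\Omega_2}\!d\mathbf r'\,|G(\mathbf r,\mathbf r')|^2 .
\end{equation}
This expression contains all orders in tunneling.

We denote the operator, Hilbert-Schmidt and trace norms by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Operators in this section act on functions defined in $\Omega_1\cup\Omega_2$, and double subscripts label their blocks. The Green's function of the barrier, $\K(r)=e^{-\kappa r}/4\pi r$, defines a real symmetric operator with $0\le\K\le\xi^2$. We introduce $Z=1/V$, with values
\begin{equation}
Z_j=s_j-i\epsilon_j,\qquad s_j=\frac{U_j}{|V_j|^2},\qquad \epsilon_j=\frac{\eta}{|V_j|^2}.
\end{equation}
The Dyson equation $G=\K+\K VG$ is solved by $G=ZXZ-Z$ with $X=(Z-\K)^{-1}$, so that
\begin{equation}
\label{TX}
T=4\epsilon_1\epsilon_2\|X_{12}\|_2^2 .
\end{equation}
In terms of the single-particle operators $X^{(j)}=(Z_j-\K_{jj})^{-1}$, block inversion gives
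\begin{align}
\label{block}
X_{12}&=X^{(1)}\K_{12}(s_2-B)^{-1},\\
B&=\K_{22}+i\epsilon_2+\K_{21}X^{(1)}\K_{12}.\nonumber
\end{align}
Since $\im X^{(1)}\ge0$, we have $\im B\ge\epsilon_2$. It follows that $\|(s_2-B)^{-1}\|\le1/\epsilon_2$, and likewise $\|X^{(j)}\|\le1/\epsilon_j$.

We first compare $T$ with the purely geometrical overlap integral
\begin{equation}
\label{O}
\Ov=\|\K_{12}\|_2^2=\int_{\Omega_1}\!d\mathbf r\int_{\Omega_2}\!d\mathbf r'\,
\frac{e^{-2|\mathbf r-\mathbf r'|/\xi}}{(4\pi|\mathbf r-\mathbf r'|)^2}.
\end{equation}
Equation \eqref{block} gives $\|X_{12}\|_2^2\le\Ov/(\epsilon_1\epsilon_2)^2$. For the opposite inequality, let $P$ project on $\Omega_1$. As $P$ commutes with $Z$,
\begin{equation}
[P,\K]=(Z-\K)[P,X](Z-\K).
\end{equation}
Both $\K$ and $X$ have symmetric kernels, so $\|[P,\K]\|_2^2=2\Ov$ and $\|[P,X]\|_2^2=2\|X_{12}\|_2^2$. Therefore
\begin{equation}
\label{two}
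\frac{4\epsilon_1\epsilon_2}{(\|Z\|+\xi^2)^4}\,\Ov\le T\le\frac{4}{\epsilon_1\epsilon_2}\,\Ov .
\end{equation}
The two coefficients depend on the materials only. They are the same for all shapes, sizes, distances and orientations.

The upper bound diverges as $\eta\to0$, because clean wells can be in resonance. To control this limit we integrate over $s_j$ at fixed $\epsilon_j$. For $\eta\ll U_j$ we have $s_j\simeq1/U_j$, so this amounts to varying the depths. Using $(s-B)^{-1}=i\int_0^\infty dt\,e^{-ist}e^{iBt}$ and $\|e^{iBt}\|\le e^{-\epsilon_2t}$, Plancherel's theorem gives, for any Hilbert-Schmidt operator $M$,
\begin{equation}
\label{planch}
\int ds\,\|M(s-B)^{-1}\|_2^2\le\frac{\pi}{\epsilon_2}\|M\|_2^2 .
\end{equation}
This is the spectral averaging argument of localization theory \cite{CH}. We apply it to $s_2$ with $M=X^{(1)}\K_{12}$, and then in the same way to $s_1$ in $X^{(1)}$. The factors $\epsilon_j$ cancel against those of Eq.~\eqref{TX}:
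\begin{equation}
\label{sum2}
\int ds_1\,ds_2\,T\le4\pi^2\,\Ov .
\end{equation}
If $s_1$ and $s_2$ are independent, with probability densities not exceeding $1/\sigma$, the mean transmission is thus at most $4\pi^2\Ov/\sigma^2$, however clean the particles are.

A bound independent of $\eta$ exists even for perfectly matched wells, $Z_1=Z_2=s-i\epsilon$. Let $E(t)=(e^{i\K t})_{12}$. Plancherel's theorem now gives
\begin{equation}
\int ds\,T=8\pi\epsilon^2\int_0^\infty dt\,e^{-2\epsilon t}\|E(t)\|_2^2 .
\end{equation}
From $\|E\|\le1$ and Duhamel's formula
\begin{equation}
E(t)=i\int_0^tdt'\,e^{i\K_{11}(t-t')}\K_{12}\,(e^{i\K t'})_{22}
\end{equation}
we get $\|E\|_2^2\le\|E\|_1\le t\|\K_{12}\|_1$, and hence $\int ds\,T\le2\pi\|\K_{12}\|_1$. To estimate the trace norm, we take the $x$ axis normal to the slab, pointing from $\Omega_1$ to $\Omega_2$, and write $\mathbf r=(x,\mathbf v)$. For $x'>x$,
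\begin{equation}
\label{weyl}
\K(|\mathbf r-\mathbf r'|)=\int\!\frac{d^2p}{(2\pi)^2}
\frac{e^{i\mathbf p\cdot(\mathbf v-\mathbf v')-\kappa_p(x'-x)}}{2\kappa_p},
\end{equation}
where $\kappa_p=\sqrt{\kappa^2+p^2}$. By this expansion, the kernel of $\K_{12}$ is the integral of the rank-one kernels $2\K(|\mathbf r-\mathbf r''|)\,\partial_{x''}\K(|\mathbf r''-\mathbf r'|)$ over the points $\mathbf r''$ of the midplane $\Sigma$ of the slab. In these kernels $|\partial\K|\le(\kappa+2/\delta)\K$. Together with
\begin{equation}
\label{tail}
\int_{r>d}d\mathbf r\,\K(r)^2=\frac{\xi}{8\pi}e^{-2d/\xi},
\end{equation}
this leads to
\begin{equation}
\label{sum1}
\int ds\,T\le\left(\frac12+\frac{\xi}{\delta}\right)\int_\Sigma d^2v\,e^{-[d_1(\mathbf v)+d_2(\mathbf v)]/\xi},
\end{equation}
where $d_j$ is the distance to $\Omega_j$. For rods of given cross section, the right-hand side grows at most linearly with $L$.

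We now turn from bounds to the value of $T$. At lowest order in $\K_{12}$, Eq.~\eqref{TX} becomes
\begin{equation}
\label{T1}
T_1=4\epsilon_1\epsilon_2\|X^{(1)}\K_{12}X^{(2)}\|_2^2 .
\end{equation}
The exact amplitude is $X_{12}=X^{(1)}\K_{12}X^{(2)}(1-Q)^{-1}$, with $Q=\K_{21}X^{(1)}\K_{12}X^{(2)}$. Enlarging both particles to half-spaces in Eq.~\eqref{weyl} shows that $\|\K_{12}\|\le\xi^2e^{-\delta/\xi}/4$. Consequently,
\begin{equation}
\label{err}
\frac{1}{(1+q)^2}\le\frac{T}{T_1}\le\frac{1}{(1-q)^2},\qquad
q=\frac{\xi^4e^{-2\delta/\xi}}{16\epsilon_1\epsilon_2},
\end{equation}
whenever $q<1$. The relative error of $T_1$ is exponentially small in the gap, uniformly in length and orientation.

Consider two infinitely long rods of arbitrary bounded cross sections. Their axes have directions $\mathbf u_1$ and $\mathbf u_2$, form an angle $0<\gamma<\pi$, and lie in the planes $x=0$ and $x=\Delta$. In Eq.~\eqref{weyl} we take as variables the two axial wave numbers $k=\mathbf p\cdot\mathbf u_1$ and $k'=\mathbf p\cdot\mathbf u_2$, for which
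\begin{equation}
\label{jac}
d^2p=\frac{dk\,dk'}{\sin\gamma},\qquad p^2=\frac{k^2+k'^2-2kk'\cos\gamma}{\sin^2\gamma}.
\end{equation}
Each pair $(k,k')$ is thus coupled by a single evanescent wave. After a unitary Fourier transformation along each axis, the kernel of $\K_{12}$ is a rank-one operator between the two cross sections,
\begin{equation}
\label{rank}
\K_{12}(k,k')=\frac{e^{-\kappa_p\Delta}}{4\pi\kappa_p\sin\gamma}\,|e_1\rangle\langle e_2| .
\end{equation}
Here $e_1$ and $e_2$ are the restrictions of $e^{i\mathbf p\cdot\mathbf v+\kappa_px}$ and $e^{i\mathbf p\cdot\mathbf v+\kappa_p(\Delta-x)}$ to the cross sections. Each $X^{(j)}$ conserves the axial wave number of its own rod. The norm in Eq.~\eqref{T1} therefore factorizes at fixed $(k,k')$, and returning to $\mathbf p$ removes one of the two powers of $1/\sin\gamma$:
\begin{equation}
\label{exact}
T_1=\frac{1}{\sin\gamma}\int\!\frac{d^2p}{(2\pi)^2}\,
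\frac{e^{-2\kappa_p\Delta}}{4\kappa_p^2}\,A_1(\mathbf p)A_2(\mathbf p).
\end{equation}
The function $A_j=2\epsilon_j\|X^{(j)}e_j\|^2$ is a property of rod $j$ alone. It equals $2\eta\int|\psi|^2$, integrated over the cross section, where $\psi=Z_jX^{(j)}e_j$ is the total wave that the incident wave $e_j$ produces in the isolated rod.

The angle enters the integral only through the rotation of $A_2$ relative to $A_1$. The integrand is positive and continuous, and it is bounded by a constant times $e^{-2\kappa_p\delta}$. Hence $T_1\sin\gamma$ has a finite, nonzero limit as $\gamma\to0$. For identical circular rods, the Schwarz inequality shows that this limit is also its maximum.

The same calculation with $A_j$ replaced by $\|e_j\|^2$ gives $\Ov$, so $\Ov\sin\gamma$ is also bounded away from zero and infinity. For circular rods of radius $R=D/2$ it is independent of the angle:
\begin{equation}
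\label{Orod}
\Ov=\frac{\pi R^2}{8\sin\gamma}\int_\kappa^\infty\frac{du}{u^3}\,I_1^2(2uR)\,e^{-2u\Delta}.
\end{equation}
For parallel rods, Eq.~\eqref{O} is proportional to $L_o$ up to a bounded end correction. By Eq.~\eqref{two}, the full conductance therefore lies between two positive multiples of $1/\sin\gamma$ for long skew rods, and between two positive multiples of $L_o$ for long parallel rods.

\section{Conductance of cylindrical rods}
\label{sec:cyl}

For a circular well, $A(\mathbf p)$ can be calculated in closed form. Let $k$ and $p_\perp$ be the components of $\mathbf p$ along and across the axis, and set $\kappa_k=\sqrt{\kappa^2+k^2}$ and $\sinh\beta=p_\perp/\kappa_k$. In polar coordinates $(\varrho,\varphi)$ the incident wave is $\sum_me^{m\beta}I_m(\kappa_k\varrho)e^{im\varphi}$. Each term $I_m$ produces a multiple of $K_m(\kappa_k\varrho)$ outside the rod and a multiple of $J_m(\nu\varrho)$ inside, with $\nu^2=V-\kappa_k^2$. Matching at $\varrho=R$ gives the surface amplitude $[RK_m(\kappa_kR)(Y_m+N_m)]^{-1}$, where
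\begin{equation}
Y_m=\frac{\nu J_m'(\nu R)}{J_m(\nu R)},\qquad N_m=-\frac{\kappa_kK_m'(\kappa_kR)}{K_m(\kappa_kR)}.
\end{equation}
For each partial wave, Green's identity gives $\eta\int|\psi|^2=-2\pi R\,|\psi(R)|^2\im Y_m$. We obtain
\begin{align}
\label{A}
A(\mathbf p)&=\sum_{m=-\infty}^{\infty}\alpha_m(k)\,e^{2m\beta},\nonumber\\
\alpha_m(k)&=\frac{4\pi}{RK_m^2(\kappa_kR)}\im\frac{1}{Y_m+N_m}.
\end{align}
Equations \eqref{exact} and \eqref{A} hold for any radii, depths and relaxation rate. They require neither $\xi\ll D$ nor a single subband.

We next take the clean limit at fixed $\gamma$, assuming that no subband edge lies at the Fermi level. The quantity $1/[R(Y_m+N_m)]$ is the radial Green's function at the surface. Let a normalized transverse mode have the tail $b\,K_m(\kappa_k\varrho)e^{im\varphi}$ and cross the Fermi level at $k=\pm k_F$. It contributes a pole $2\pi b^2K_m^2/(k^2-k_F^2-i0)$ to this Green's function, and so a term $(4\pi^3b^2/k_F)\,\delta(|k|-k_F)$ to $\alpha_m$. Equation \eqref{exact} reduces to
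\begin{equation}
\label{clean}
T_1=\frac{\pi^4}{\sin^2\gamma}\sum\frac{b^2b'^2}{|kk'|}\,
\frac{e^{2m\beta+2m'\beta'-2\kappa_p\Delta}}{\kappa_p^2}.
\end{equation}
The sum runs over all Fermi points $(m,k)$ of rod 1 and $(m',k')$ of rod 2, with $p$ given by Eq.~\eqref{jac}. For identical rods with one subband,
\begin{align}
\label{one}
T_1&=\frac{2\pi^4b^4}{k_F^2\sin^2\gamma}\sum_\pm\frac{e^{-2\kappa_\pm\Delta}}{\kappa_\pm^2},\\
\kappa_\pm^2&=\xi_F^{-2}+k_F^2\,[\tan(\gamma/2)]^{\pm2},\nonumber
\end{align}
where $\xi_F=(\kappa^2+k_F^2)^{-1/2}$ is the decay length used in Ref.~\cite{NG}. Neglecting the axial phases means setting $\kappa_\pm=1/\xi_F$. This gives $T_1=T_0/\sin^2\gamma$ with $T_0=4\pi^4b^4\xi_F^2e^{-2\Delta/\xi_F}/k_F^2$. It is the skew-rod result of Ref.~\cite{NG}, including the prefactor, once spin is counted.

The second power of $1/\sin\gamma$ thus comes from the $\delta$ functions. It survives at small angles only if $k=k'$, since otherwise $p\simeq|k-k'|/\gamma$ diverges and the corresponding term of Eq.~\eqref{clean} vanishes exponentially.

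To treat nearly parallel rods of finite length, let $t_\parallel(\Delta)$ be the exact transmission per unit length of two infinite parallel cylinders. We measure $z$ along the rods from their common normal, and denote by $[z_-,z_+]$ the interval in which both are present. We show in the Appendix that, for $L\to\infty$ at fixed $\eta$, $\gamma L$ and $z_\pm/L$,
\begin{equation}
\label{local}
T=\int_{z_-}^{z_+}dz\,t_\parallel\big(\sqrt{\Delta^2+\gamma^2z^2}\big)+o(L).
\end{equation}
For infinite rods, $\gamma T$ tends to $\int dy\,t_\parallel(\sqrt{\Delta^2+y^2})$ as $\gamma\to0$. Both statements hold to all orders.

A pole approximation to Eq.~\eqref{exact} shows where the two powers cross over. Take single-subband rods whose Fermi wave numbers differ by $\delta k\ll k_F$. For small $\eta$ each $\delta$ function becomes a Lorentzian of half-width $1/2\ell\ll k_F$. Here $\ell=k_F/(\eta f)$ is the relaxation length, and $f$ is the weight of the mode inside the well. For $\xi_F\ll\Delta$ and $\gamma\ll\min(1,k_F\sqrt{\Delta\xi_F})$ we keep only $k$ and $k'$ of equal sign, and expand $\kappa_p\simeq1/\xi_F+\xi_F(k-k')^2/2\gamma^2$. What remains is the integral of a Gaussian against a Lorentzian of half-width $1/\ell$:
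\begin{equation}
\label{voigt}
T_1\simeq\frac{T_0}{2\gamma^2}\re\!\left[e^{u^2}\erfc u\right],\quad
u=\frac{\sqrt{\Delta\xi_F}}{\gamma}\left(\frac1\ell+i\,\delta k\right).
\end{equation}
This varies as $1/\gamma^2$ for $|u|\ll1$ and as $1/\gamma$ for $\gamma\to0$. In the latter limit $\gamma T_1\simeq\sqrt{\pi\Delta\xi_F}\,t_\parallel$. For weakly coupled parallel rods with $L_o\gg\ell$ we then find
\begin{equation}
\label{parthin}
\frac{T}{T_0}\simeq\frac{L_o}{2\pi\Delta\xi_F}\,\frac{\ell}{1+(\ell\,\delta k)^2}.
\end{equation}
The factor $L^2/(2\pi D\xi)$ of Eq.~\eqref{ng} is approached only when $\ell$ becomes comparable to $L$ and $|\delta k|\lesssim1/L$.

Weak coupling is a further restriction. For $\xi_F=0.1D$, as in Ref.~\cite{NG}, the lowest mode has $\nu R\simeq2.02$. Its normalized surface value $\psi_R$ obeys $\pi R^2\psi_R^2=[\nu RK_0(5)/K_1(5)]^2/(\nu^2R^2+25)\simeq0.117$. At contact $T_0\simeq(2\pi D\psi_R^2/k_F)^2\simeq0.22/(k_FR)^2$. With $k_FR<1$ and $L/D=100$, Eq.~\eqref{ng} then gives a transmission above $3\times10^3$ for parallel rods, although a clean single-subband wire has only two incoming channels.

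The opposite case of thick rods is the natural one for nanowires and nanofibers, and it can be solved to all orders. Let $t(d)$ be the transmission per unit area between two half-spaces of equal depth at distance $d$. Set $k_p=\sqrt{V-\kappa_p^2}$ and $r_p=(\kappa_p+ik_p)/(\kappa_p-ik_p)$. At fixed $\mathbf p$, the Green's function between the two surfaces is $(1+r_p)^2e^{-\kappa_pd}/[2\kappa_p(1-r_p^2e^{-2\kappa_pd})]$, and it continues into each well with wave number $k_p$. Equation \eqref{T} gives the familiar planar form \cite{PvH}
\begin{equation}
\label{planar}
t(d)=\int\!\frac{d^2p}{(2\pi)^2}\frac{4(\im r_p)^2e^{-2\kappa_pd}}{|1-r_p^2e^{-2\kappa_pd}|^2}.
\end{equation}
We prove in the Appendix that, for long cylinders with $R\to\infty$ at fixed $\delta$, $\xi$ and $V$,
\begin{align}
\label{thick}
T&=[1+o(1)]\,\frac{\pi D}{\sin\gamma}\int_\delta^\infty\!dy\;t(y),\\
\label{thickpar}
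t_\parallel&=[1+o(1)]\,\sqrt R\int_{-\infty}^\infty\!dy\;t(\delta+y^2).
\end{align}
The error in Eq.~\eqref{thick} is uniform over $0<\gamma<\pi$.

At large gaps $t(d)$ is proportional to $e^{-2d/\xi}/d$, so the two integrals become $\xi t(\delta)/2$ and $\sqrt{\pi\xi/2}\,t(\delta)$. Equations \eqref{local}, \eqref{thick} and \eqref{thickpar} can then be written together as $T=w\,\pi R\xi\,t(\delta)$, where
\begin{equation}
\label{w}
w=\frac{1}{2\sin\gamma}\left[\erf\!\left(\frac{z_+\sin\gamma}{\sqrt{D\xi}}\right)
-\erf\!\left(\frac{z_-\sin\gamma}{\sqrt{D\xi}}\right)\right].
\end{equation}
This expression replaces the angular factor of Eq.~\eqref{ng} for thick, slender rods. It equals $1/\sin\gamma$ for skew rods that cross far from their ends. Its largest value, reached by fully overlapping parallel rods, is
\begin{equation}
\label{wpar}
w_\parallel=\frac{L}{\sqrt{\pi D\xi}}.
\end{equation}

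\section{Conductivity of the rod network}
\label{sec:net}

The conductance of a resistor network is the minimum of $\sum_{i<j}g_{ij}(v_i-v_j)^2$ over the node potentials $v_i$, at unit voltage between the electrodes. It is therefore a nondecreasing, concave and homogeneous function of the $g_{ij}$, and the bounds of Sec.~\ref{sec:general} pass directly to the network. By Eq.~\eqref{two}, its conductance lies between two material constants times that of the network with bonds $\Ov_{ij}$. Moreover, Eq.~\eqref{tail} gives for any two rods
\begin{equation}
\label{linear}
\Ov_{ij}\le\frac{D^2\xi L}{32}\,e^{-2\delta_{ij}/\xi}.
\end{equation}
Tunneling anisotropy can thus enhance the conductivity by at most a constant times $L$, relative to the network with bonds $g_0e^{-2\delta_{ij}/\xi}$. This holds for every arrangement of the rods, including bundles and gels. If the $s_j$ are independent with bounded density, Eq.~\eqref{sum2} and concavity give the same conclusion for the mean conductivity, with a constant independent of $\eta$.

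For explicit values we use the two-site EMA \cite{EMA}, so that our results can be compared directly with those of Ref.~\cite{NG}. The effective conductance $\bar G$ of $N$ rods solves
\begin{equation}
\label{ema}
\frac1N\Big\langle\sum_{i\ne j}\frac{g_{ij}}{g_{ij}+\bar G}\Big\rangle=2 .
\end{equation}
We consider thick rods and take $g=g_0we^{-2\delta/\xi}$, neglecting the slow dependence of the prefactor on $\delta$. We write $g^*=\bar G/g_0$, denote by $g_0^*$ the solution for $w=1$, and set $c=\phi\xi L/D^2$, where $\phi$ is the volume fraction.

\section{Effect of rod alignment}
\label{sec:align}

Suppose that the rods are uncorrelated outside their hard cores, and that their typical relative angles are much larger than $D/L$. A rod then has on average $(8\phi L/\pi D^2)\sin\gamma\,d\delta$ neighbors in $d\delta$, weighted by the distribution of $\gamma$. With $w=1/\sin\gamma$, the integral over $\delta$ in Eq.~\eqref{ema} gives
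\begin{equation}
\label{ema2}
\frac{4c}{\pi}\left\langle\sin\gamma\,\ln\!\left(1+\frac{1}{g^*\sin\gamma}\right)\right\rangle=2 .
\end{equation}
Let an overbar denote the weighted mean $\overline F=\langle F\sin\gamma\rangle/\langle\sin\gamma\rangle$. Comparing Eq.~\eqref{ema2} with the same equation for $w=1$, we have
\begin{equation}
\overline{\ln(1+w/g^*)}=\ln(1+1/g_0^*).
\end{equation}
The function under the bar is convex in $\ln w$ and concave in $w$. Two applications of Jensen's inequality yield
\begin{equation}
\label{jensen}
\exp\!\left(-\frac{\langle\sin\gamma\ln\sin\gamma\rangle}{\langle\sin\gamma\rangle}\right)
\le\frac{g^*}{g_0^*}\le\frac{1}{\langle\sin\gamma\rangle}
\end{equation}
for every concentration and every orientational distribution. The lower bound is attained as $c\to0$ and the upper bound as $c\to\infty$.

For isotropic rods $\langle\sin\gamma\rangle=\pi/4$ and $\overline{\ln\sin\gamma}=\frac12-\ln2$, so that
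\begin{equation}
\label{iso}
1.21\simeq\frac{2}{\sqrt e}\le\frac{g^*}{g_0^*}\le\frac4\pi\simeq1.27 .
\end{equation}
For any degree of alignment, the dilute enhancement is the square root of the one that follows from Eq.~\eqref{ng}. The factor of about $8$ reported in Ref.~\cite{NG} for a nematic order parameter of $0.9$ becomes about $2.8$.

\section{Effect of short-range attraction}
\label{sec:attr}

We now add a square-well attraction of range $\lambda D$ to an isotropic dispersion. Its strength is measured by $\chi$, the magnitude of its contribution to the second virial coefficient in units of the hard-core value $\pi DL^2/4$. We keep the two approximations of Ref.~\cite{NG}: the pair distribution is the Boltzmann factor, and its excess over unity is concentrated on parallel, fully overlapping pairs. Each rod then has $2\chi\phi L/D$ additional neighbors, with $w=w_\parallel$ and gaps uniform in $[0,\lambda D]$. Equation \eqref{ema} becomes
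\begin{align}
\label{ema3}
&\frac{\chi c}{\lambda}\ln\!\left(\frac{w_\parallel+g^*}{w_\parallel e^{-2\lambda D/\xi}+g^*}\right)\nonumber\\
&+\frac{4c}{\pi}\left\langle\sin\gamma\,\ln\!\left(1+\frac{1}{g^*\sin\gamma}\right)\right\rangle=2 .
\end{align}

The left-hand side decreases with $g^*$. At $g^*=w_\parallel g_0^*$ its first term equals the first term of the equation for $g_0^*$. Its second term is at most $c\ln[1+4/(\pi w_\parallel g_0^*)]$ by concavity, and this does not exceed the corresponding term $c\ln(1+1/g_0^*)$ when $w_\parallel\ge4/\pi$. Hence, for all $\phi$, $\chi$ and $\lambda$,
\begin{equation}
\label{attrbound}
\frac{g^*}{g_0^*}\le\frac{L}{\sqrt{\pi D\xi}} .
\end{equation}

This order of magnitude is reached when $\phi>D/(\chi L)$. The first term of Eq.~\eqref{ema3} can then equal $2$ by itself, which gives a lower bound on $g^*$ proportional to $w_\parallel$. The second term is at most $4c/(\pi g^*)$ and is therefore of order $1/w_\parallel$. For $L\to\infty$ at fixed $c$ and $\chi$ we find
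\begin{equation}
\label{attr}
g^*=\frac{L}{\sqrt{\pi D\xi}}\,
\frac{e^{-2\lambda/(\chi c)}-e^{-2\lambda D/\xi}}{1-e^{-2\lambda/(\chi c)}}+O(1),
\end{equation}
while $g_0^*$ does not depend on $L$. Attraction still makes tunneling anisotropy important, but by a much smaller factor than Eq.~\eqref{ng} predicts. For $L/D=100$ and $\xi/D=0.1$, the right-hand side of Eq.~\eqref{attrbound} is about $180$, whereas $L^2/(2\pi D\xi)\simeq1.6\times10^4$.

\section{Discussion and conclusions}
\label{concl}

The rods face each other over a length of order $\min(L_o,\sqrt{D\xi}/\sin\gamma)$. The conductance is quadratic in this length only while the tunneling amplitudes add in phase along the whole junction and their sum remains small. Our results make this statement quantitative.

(i) Equations \eqref{exact} and \eqref{A} give the conductance of two long cylindrical wells at any angle, for any number of subbands and any relaxation rate, with the error bound \eqref{err}.

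(ii) To all orders in tunneling, the conductance is of order $1/\sin\gamma$ for long skew rods and of order $L$ for parallel rods. No arrangement of the rods gives a conductivity enhancement that grows faster than $L$.

(iii) For thick rods the angular factor is Eq.~\eqref{w}. Within the EMA it leads to the enhancements \eqref{jensen} and \eqref{attr}.

The scope of these results is limited in the following ways.

(1) The electrons are independent, the wells are uniform, and relaxation is described by the single parameter $\eta$. Charging effects and the band structure of nanotubes \cite{Maarouf} are not included.

(2) The constants in Eq.~\eqref{two} are far apart when $\eta$ is small. That bound fixes the asymptotic powers, and it leaves room for the $1/\gamma^2$ window described approximately by Eq.~\eqref{voigt}. For thin, clean and strongly coupled rods we have only the bounds \eqref{sum2} and \eqref{sum1}, and no explicit formula.

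(3) The thick-rod limit is proved at fixed $\eta$. For ballistic rods with many subbands one should use the sum \eqref{clean}, whose large-$R$ limit we have not established.

(4) The network is built from pair conductances between equipotential rods. Sections \ref{sec:align} and \ref{sec:attr} rely in addition on the EMA and on approximate pair distributions, while the bounds of Sec.~\ref{sec:net} do not.

Equation \eqref{two} makes no reference to shape, so it also applies to the disk-like fillers discussed at the end of Ref.~\cite{NG}. For two large parallel platelets at fixed gap, $\Ov$ is proportional to the facing area. At any nonzero relaxation rate their conductance therefore grows as the first power of that area.

\appendix
\section{Limits of long and of thick rods}

Let $\mathcal C_{\mathbf r}$ be the cube of side $\xi$ centered at $\mathbf r$, and let $1_S$ be the indicator function of a set $S$. We write
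\begin{equation}
T=\int d\mathbf r\,\tau(\mathbf r),\qquad
\tau=\frac{4\eta^2}{\xi^3}\|1_{\Omega_2}G\,1_{\mathcal C_{\mathbf r}\cap\Omega_1}\|_2^2 .
\end{equation}
Operators now act in the whole space. Constants denoted by $C$ do not depend on the geometry. We need two properties of $\tau$.

The first is exponential decay, which follows from the Combes-Thomas argument \cite{CT}. Let $n[\psi]=\|\nabla\psi\|^2+\kappa^2\|\psi\|^2$ and $a[\psi]=n[\psi]-\langle\psi,V\psi\rangle$. With $U=\max U_j$ and $V_m=\max|V_j|$,
\begin{equation}
n\le\re a-\frac U\eta\im a\le\frac{V_m}{\eta}|a| .
\end{equation}
Conjugation by $e^{\mu F}$, with $F$ real and bounded and $|\nabla F|\le1$, changes $a$ by at most $(\mu/\kappa+\mu^2/\kappa^2)\,n$. For $\mu=\kappa\eta/4V_m$ the form remains coercive, and $\|e^{\mu F}Ge^{-\mu F}\|\le2V_m\xi^2/\eta$. We let $F$ increase to the distance from $\mathbf r$ and use $G=(1+GV)\K$. Since $\mu<\kappa$, the operator $e^{\mu F}\K1_{\mathcal C_{\mathbf r}}$ has finite Hilbert-Schmidt norm. Therefore $\|e^{\mu F}G1_{\mathcal C_{\mathbf r}}\|_2\le C$, and
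\begin{equation}
\label{decay}
\tau(\mathbf r)\le Ce^{-2\mu d_2(\mathbf r)} .
\end{equation}

The second property is continuity. Suppose that, for a sequence of geometries seen from $\mathbf r$, the indicator functions of both particles converge almost everywhere. Then $V^{(n)}\to V$ strongly. The $G^{(n)}$ are uniformly bounded, $G1_{\mathcal C_{\mathbf r}}$ is Hilbert-Schmidt, and
\begin{equation}
(G^{(n)}-G)1_{\mathcal C_{\mathbf r}}=G^{(n)}(V^{(n)}-V)G1_{\mathcal C_{\mathbf r}} .
\end{equation}
The right-hand side thus tends to zero in Hilbert-Schmidt norm, and $\tau(\mathbf r)$ converges to its value in the limiting geometry.

Now let $L\to\infty$ at fixed $\gamma L$, and look at the rods from a point with $z/L$ fixed. For $z_-<z<z_+$ they converge to two infinite parallel cylinders whose axes are $\sqrt{\Delta^2+\gamma^2z^2}$ apart. Outside this interval at least one rod recedes to infinity, and $\tau\to0$. As $\tau$ is bounded and vanishes unless the cube meets rod 1, bounded convergence gives Eq.~\eqref{local}. For infinite rods we use the variable $y=\gamma z$, and Eq.~\eqref{decay} provides the dominating function. The same bound shows that, at fixed $\gamma$, $T$ tends to its value for infinite rods when the ends recede from the crossing.

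For the limit $R\to\infty$, let $y_j$ be the signed distance of $\mathbf v$ from the projection of axis $j$. We use the coordinates $\tilde x=R-x$ and $\tilde y_j=y_j/\sqrt R$, for which
\begin{equation}
d\mathbf r=\frac{R}{\sin\gamma}\,d\tilde x\,d\tilde y_1\,d\tilde y_2 .
\end{equation}
Points of $\Omega_1$ satisfy $\tilde x\ge\tilde y_1^2/2$, and points of $\Omega_2$ satisfy $-\tilde x'\ge\delta+\tilde y_2'^2/2$. If two such points are a distance $d$ apart, then $d\ge\tilde x+\tilde y_2'^2/2$ and $|\tilde y_2-\tilde y_2'|\le d/\sqrt R$. It follows that
\begin{equation}
\tilde x\le d,\qquad|\tilde y_1|\le\sqrt{2d},\qquad|\tilde y_2|\le\sqrt{2d}+d/\sqrt R .
\end{equation}
Since $\tau$ vanishes farther than $\xi$ from $\Omega_1$, Eq.~\eqref{decay} bounds it by an integrable function of $(\tilde x,\tilde y_1,\tilde y_2)$ that is independent of $\gamma$ and of $R\ge\xi$.

At fixed $(\tilde x,\tilde y_1,\tilde y_2)$ the slopes of both surfaces vanish as $R^{-1/2}$. The geometry thus converges to two half-spaces with gap $\delta+(\tilde y_1^2+\tilde y_2^2)/2$, and the integral of the limiting $\tau$ over $\tilde x$ is the planar transmission. By dominated convergence,
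\begin{align}
\frac{T\sin\gamma}{R}&\to\int d\tilde y_1\,d\tilde y_2\;t\!\left(\delta+\frac{\tilde y_1^2+\tilde y_2^2}{2}\right)\nonumber\\
&=2\pi\int_\delta^\infty dy\;t(y).
\end{align}
The argument applies to any sequence of angles, so the convergence is uniform in $\gamma$. This proves Eq.~\eqref{thick}. For parallel rods $\tilde y_1=\tilde y_2$, the volume element per unit length is $\sqrt R\,d\tilde x\,d\tilde y_1$, and the same steps give Eq.~\eqref{thickpar}.

\end{document}
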